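\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
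\numberwithin{equation}{section}

\begin{document}

\title{Enhanced dissipation along every streamline\\ of an arbitrary steady shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the time that a steady shear flow on $\T^2$ needs to homogenize a passive scalar in the uniform norm, both globally and on each streamline. The profile is any element of $H^{-1}(\T)$, and diffusion along streamlines is optional. This removes all structural hypotheses from a theorem of Gardner, Liss and Mattingly \cite{GLM}. We also prove a pointwise decay estimate for all times, with no logarithmic loss, and show that its exponent has the optimal order among bounds that depend only on the local length scales of the flow. The main step is a principle valid for shears over cross-sections of any dimension and for radial shears: decay in $L^2$ implies decay in every $L^p$, $1\le p\le\infty$, at the same exponential rate, uniformly in the profile and the diffusivity. It is proved by perturbing the clock of the random particle trajectories.
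\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\T=\R/\Z$. A scalar $f$ that diffuses on $\T^2$ while being transported by the shear flow $(b(y),0)$ obeys
\begin{equation}\label{eq:ADE}
\begin{cases}
\partial_t f+b(y)\partial_x f=\nu\partial_{yy}f+\kappa\partial_{xx}f,\\
f|_{t=0}=f_0.
\end{cases}
\end{equation}
Here $\nu>0$ and $\kappa\ge0$. The usual advection-diffusion equation has $\kappa=\nu$, and its hypoelliptic version has $\kappa=0$. The flow does not affect streamline averages, so we consider (complex) data that are \emph{mean-free}, meaning that $\int_\T f_0(x,y)\dee x=0$ for all $y$. We measure decay globally and on the streamline at height $y$ by
\begin{equation}\label{eq:ND}
\cN_p(t)=\sup_{\|f_0\|_{L^p}\le1}\|f(t)\|_{L^p}
\qquad\text{and}\qquad
\cD(t,y)=\sup_{|f_0|\le1}\ \sup_{x\in\T}|f(t,x,y)|,
\end{equation}
where the suprema run over mean-free Borel data. Enhanced dissipation means that these quantities become small long before the diffusive time $\nu^{-1}$.

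The $L^2$ theory is well developed. For smooth profiles whose derivative vanishes to order at most $N$, the timescale is $\nu^{-(N+1)/(N+3)}$ \cite{BCZ,Wei,ABN,CZD}. Sharp constants in the exponential rate are obtained in \cite{ABM}, and higher-dimensional cross-sections are treated in \cite{CZG}. For any continuous profile, Wei \cite{Wei} bounded $\cN_2$ in terms of the distance from a primitive of $b$ to the affine functions on short intervals. His criterion has been applied to H\"older, Besov and distributional profiles in \cite{CCZW,GG,RR}.

Less is known in the uniform norm, which corresponds to mixing of the particle trajectories in total variation. Interpolating an $L^2$ estimate with the maximum principle gives a rate that degenerates as $p\to\infty$. Parabolic smoothing costs a logarithm of $\nu$ in the timescale \cite{IZ}, and is not available when $\kappa=0$. Gardner, Liss and Mattingly \cite{GLM} avoided both losses by means of Girsanov's theorem. They consider continuous profiles that are smooth outside a finite set, have finitely many critical points, and satisfy certain differential inequalities near singular and flat points. If the one-sided increments of such a profile over a distance $h$ are at least $\varphi(h)$, their main theorem gives
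\begin{equation}\label{eq:GLM}
\cN_p(t)\le Ce^{-ct/T^\varphi_\nu}\quad(1\le p\le\infty),\qquad\text{where}\quad T^\varphi_\nu\,\varphi\Big(\sqrt{\nu T^\varphi_\nu}\Big)=1 .
\end{equation}
For smooth profiles with critical points of finite order they also bound $\cD(t,y)$, at the local rate divided by a power of $|\log\nu|$. In the same class, Albritton and Beekie \cite{AB} have since proved pointwise bounds on the resolvent kernel. For nondegenerate critical points, He \cite{He} has proved a localized weighted $L^2$ estimate without the logarithm. Other stochastic treatments of smooth shears appear in \cite{Vil,LL}.

This paper treats the uniform norm with no hypothesis on the shape or smoothness of $b$. Theorem~\ref{thm:global} identifies the dissipation time of every $b\in H^{-1}(\T)$ in every $L^p$, with absolute constants. Theorem~\ref{thm:local} does the same on each streamline, bounds $\cD(t,y)$ for all times, and shows in what sense this bound is optimal. Both rest on a reduction to individual Fourier modes in $x$, which does not require $y$ to be one-dimensional. It also yields Theorem~\ref{thm:transfer}, a consequence of which is the implication
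\[
\cN_2(t)\le Ae^{-\lambda t}\ \ \forall t\ge0\quad\Longrightarrow\quad \cN_p(t)\le C(1+\lambda t)^{C}e^{-\lambda t}\ \ \forall t\ge0,\ 1\le p\le\infty,
\]
with $C$ independent of $b$, $\nu$, $\kappa$ and $\lambda$.

The idea behind the reduction is the following. The control in \cite{GLM} pushes a particle across streamlines, and one needs to know the shape of $b$ to predict the effect. We keep the vertical route of the particle and change the speed at which it is traversed. If the mean horizontal velocity is $v_1$ during $[0,s]$ and $v_2$ during $[s,t]$, the displacement is $sv_1+(t-s)v_2$. Giving the first leg a little more time and the second a little less therefore moves the endpoint at speed $v_1-v_2$, however rough $b$ may be. A change of clock is a singular transformation of Wiener measure, so Girsanov's theorem does not apply to it. On each Fourier mode, however, it amounts to a change of diffusivity, and the semigroup is a bounded holomorphic function of the diffusivity. It follows that the law of the endpoint is smooth in $x$ on the event that $v_1$ and $v_2$ differ. The complementary event confines $sv_1$ to a short interval, and can be estimated one mode at a time.

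The individual modes are then estimated through the Green function of a Schr\"odinger operator with imaginary potential. This part borrows from several sources. Our length scales are local versions of Wei's quantities, and the upper bound in Lemma~\ref{lem:green}(c) adapts his use of the logarithmic derivative. For positive potentials, the representation of a Green function through its diagonal is due to Davies and Harrell \cite{DH}, and related estimates by local length scales and Agmon distances can be found in \cite{CS,Shen}. Time changes were used to prove regularity of laws on Poisson space, where they are not singular, by Carlen and Pardoux \cite{CP}.

\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the statements. The reduction to Fourier modes and the proof of Theorem~\ref{thm:transfer} occupy Section~\ref{sec:reduction}. The decay estimates on $\T^2$ are proved in Section~\ref{sec:torus}, and the optimality of the local estimate in Section~\ref{sec:optimal}. Elementary facts about the length scales are checked in Appendix~\ref{app}.

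\section{Assumptions and main results}\label{sec:results}

\subsection{Shears on $\T^2$}

The only profiles that we exclude are those for which nothing decays.

\begin{assumption}\label{ass:torus}
We have $\nu>0$ and $\kappa\ge0$, the profile $b\in H^{-1}(\T)$ is real, and $b$ is not constant if $\kappa=0$.
\end{assumption}

Let $\psi\in L^2_{\rm loc}(\R)$ be a primitive of the periodic extension of $b$. Let $B,W$ be independent standard Brownian motions and $Y_t=y+\sqrt{2\nu}B_t$. The solution of \eqref{eq:ADE} is
\begin{equation}\label{eq:rep}
f(t,x,y)=\Pt_tf_0(x,y)=\E_yf_0(x+Z_{0,t},Y_t),\qquad Z_{s,t}=-\int_s^tb(Y_r)\dee r+\int_s^t\sqrt{2\kappa}\dee W_r .
\end{equation}
When $b$ is not a function, its integral along the path is defined by It\^o's formula:
\begin{equation}\label{eq:ito}
\int_0^tb(Y_s)\dee s=\frac1\nu\Big(\int_{Y_0}^{Y_t}\psi(z)\dee z-\int_0^t\psi(Y_s)\dee Y_s\Big).
\end{equation}
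We have $\E_y\int_0^t\phi(Y_s)^2\dee s\le C(t,\nu)\|\phi\|_{L^2(\T)}^2$ for periodic $\phi$. Hence, for every $y$, \eqref{eq:ito} is the limit in $L^2(\P_y)$ of the corresponding integrals for mollifications of $b$.

\subsubsection*{The dissipation time of an arbitrary profile}

For $a\in\R$ and $r>0$, set
\begin{equation}\label{eq:Phi}
\Phi_a(y,r)=\min_{\beta\in\R}\Big(\frac1{r^3}\int_{y-r}^{y+r}|\psi(z)-az-\beta|^2\dee z\Big)^{1/2},\qquad \Phi(y,r)=\min_{a\in\R}\Phi_a(y,r).
\end{equation}
Thus $\Phi_a$ is the size of $b-a$ at scale $r$ in a weak norm, and $\Phi$ is the velocity differential at that scale. The quantity $\omega_1(r,b)$ of \cite{Wei} is $\inf_yr^3\Phi(y,r)^2$. Define lengths $\ell_a(y)$ and $\ell(y)$ by
\begin{equation}\label{eq:ell}
\Omega_a(y,r)=r^2\max\{\Phi_a(y,r),\kappa\},\qquad \Omega_a(y,\ell_a(y))=\nu,\qquad \ell(y)=\max_{a\in\R}\ell_a(y),
\end{equation}
which is possible by Lemma~\ref{lem:scales} below. The local and global timescales are
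\[
t_\nu(y)=\ell(y)^2/\nu\qquad\text{and}\qquad T_\nu=\max_{y\in\T}t_\nu(y).
\]
Equivalently, $t_\nu(y)$ solves $t\max\{\Phi(y,\sqrt{\nu t}),\kappa\}=1$, in analogy with \eqref{eq:GLM}. We call a constant \emph{absolute} if it depends on no parameter at all, and in particular not on $b$.

\begin{theorem}\label{thm:global}
There are absolute constants $c,C>0$ such that, under Assumption~\ref{ass:torus} and for all $1\le p\le\infty$,
\[
\cN_p(t)\le Ce^{-ct/T_\nu}\quad\text{for all }t\ge0,\qquad\text{and}\qquad \cN_p(t)\ge\tfrac12\quad\text{for }t\le cT_\nu.
\]
\end{theorem}

\begin{remark}
The upper bound for $p=2$ is essentially Wei's \cite{Wei}, extended to less regular profiles in \cite{GG,RR}. The point of Theorem~\ref{thm:global} is that it holds for $p=1$ and $p=\infty$. When $\kappa=0$, the transition probabilities need not even have densities.
\end{remark}

The first part of the next corollary contains the main theorem of \cite{GLM}, without its smoothness and its conditions at singular and flat points. The second part extends to all $L^p$ the power-law rates for rough profiles from \cite{Wei,CCZW,GG,RR}.

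\begin{corollary}\label{cor:examples}
Let Assumption~\ref{ass:torus} hold.
\begin{itemize}
\item[(a)] Suppose that $b$ is a bounded function and that for each $y$ there is a sign $\iota$ such that $h\mapsto b(y+\iota h)$ is monotone on $[0,h_0]$, with $|b(y+\iota h)-b(y)|\ge\varphi(h)$ there. If $\sqrt{\nu T_\nu^\varphi}\le h_0/4$, then \eqref{eq:GLM} holds with absolute constants.
\item[(b)] Suppose that $\Phi(y,r)\ge c_0r^\alpha$ for all $y$ and all $r\le1$, where $c_0>0$ and $\alpha>-1$. Then $\cN_p(t)\le C\exp(-c\nu^{\alpha/(\alpha+2)}t)$ for $\nu\le1$ and $1\le p\le\infty$, with constants depending only on $c_0$.
\end{itemize}
\end{corollary}

\begin{proof}
The function $r^{-1/2}\Omega_a(y,r)$ is nondecreasing in $r$, so $r^2\Phi(y,r)\ge c\nu$ implies $\ell(y)\le Cr$. Taking $r=\nu^{1/(\alpha+2)}$ proves (b). For (a), let $h=\sqrt{\nu T^\varphi_\nu}$, so that $h^2\varphi(h)=\nu$. By symmetry we may assume that $b$ increases on $[y,y+4h]$. The hypothesis at $y+2h$ then gives $b(z+3h)-b(z)\ge\varphi(h)$ for $z\in[y,y+h]$. Averaging against a smooth bump on $[y,y+h]$ and integrating by parts, we find $\varphi(h)\le C\Phi(y,4h)$. Hence $\ell(y)\le Ch$, and $T_\nu\le CT^\varphi_\nu$.
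\end{proof}

\subsubsection*{Decay on each streamline}

A streamline that mixes quickly can still be fed by a distant region that mixes slowly. If that region moves with velocity $a$, its influence is attenuated over the local length $\ell_a$. We therefore define, for $y,z\in\R$,
\begin{equation}\label{eq:action}
\rho_a(y,z)=\Big|\int_y^z\frac{\dee z'}{\ell_a(z')}\Big|,\qquad
\cS(t,y)=\inf_{a,z\in\R}\Big\{\rho_a(y,z)+\frac{\nu t}{\ell_a(z)^2}\Big\}.
\end{equation}
The definition and Lemma~\ref{lem:scales}(b) give
\begin{equation}\label{eq:Sbounds}
\max\Big\{\frac t{T_\nu},\ \frac12\log\frac t{t_\nu(y)}\Big\}\le\cS(t,y)\le\frac t{t_\nu(y)}.
\end{equation}
Throughout, we write $\e(x)=e^{2\pi ix}$.

\begin{theorem}\label{thm:local}
There are absolute constants $c,C>0$ such that the following hold under Assumption~\ref{ass:torus}, for all $t>0$ and $y\in\T$.
\begin{itemize}
\item[(a)] $\cD(t,y)\le Ce^{-c\cS(t,y)}$.
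\item[(b)] The solution with datum $\e(x)$ satisfies $|f(t,x,y)|\ge1-C(t/t_\nu(y))^{1/2}$ for all $x$.
\item[(c)] Suppose that $b$ is bounded and $\nu T_\nu\le1$ (the latter is automatic if $\kappa=\nu$). Then there is a profile $\tilde b$, depending on $\nu,\kappa,t,y$, with $\tilde b-b\in C^\infty(\T)$, whose length scales and decay function satisfy
\[
\tfrac1{16}\ell_a(z)\le\tilde\ell_a(z)\le16\ell_a(z)\quad\forall a,z\in\R\qquad\text{and}\qquad\widetilde{\cD}(t,y)\ge ce^{-C\cS(t,y)}.
\]
\end{itemize}
In particular, by (a), (b) and \eqref{eq:Sbounds}, the mixing time of each streamline satisfies
\[
c\,t_\nu(y)\le\inf\{t>0:\cD(t,y)\le\tfrac12\}\le C\,t_\nu(y).
\]
\end{theorem}

\begin{remark}
Part (c) says that no bound depending only on the orders of magnitude of the $\ell_a$ can have an exponent of larger order than $\cS$. The perturbation in (c) is necessary. Indeed, let $\kappa=\nu$ be small and $b(z)=z$ for $|z|\le1/4$. Until it leaves this interval, a particle started at $y=0$ moves as in Couette flow, where $Z_{0,t}$ given $Y_t$ is Gaussian with variance at least $\nu t^3/6$. Hence $\cD(t,0)\le Ce^{-c\nu t^3}+Ce^{-c/(\nu t)}$. At $t=\nu^{-1/2}$ this exponent is of order $\nu^{-1/2}$, whereas $\cS(t,0)\le C\nu^{-1/6}$.
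\end{remark}

For smooth profiles, (a) takes the following form. The computation is in Appendix~\ref{app}.

\begin{corollary}\label{cor:smooth}
Let $b$ be smooth with finitely many critical points $y_j$, and let $b'$ vanish to finite order $k_j$ at $y_j$. With $|\cdot|$ denoting distance on $\T$, set
\[
\lambda_{\nu,j}=\nu^{\frac{k_j+1}{k_j+3}},\qquad\lambda_\nu(y)=\min_j\big(\nu^{1/3}|y-y_j|^{2k_j/3}+\lambda_{\nu,j}\big).
\]
There are $c,C,\nu_0>0$ depending only on $b$ such that, for $\nu\le\nu_0$ and all $\kappa,t,y$,
\[
\cD(t,y)\le Ce^{-c\lambda_\nu(y)t}+C\sum_j\exp\Big(-c\,\nu^{-1/2}|y-y_j|^{\frac{k_j+3}2}-c\lambda_{\nu,j}t\Big).
\]
\end{corollary}

\begin{remark}
This sharpens \cite[Theorem 2]{GLM}, in which $\lambda_\nu(y)$ is divided by $|\log\nu|^{4N}$, $N=\max_jk_j$, and the slowly decaying remainder has a prefactor that is $o(\nu^q)$ for every $q$. Indeed, if $|y-y_j|\ge|\log\nu|\nu^{1/(k_j+3)}$, the $j$th term above has a prefactor at most $e^{-c|\log\nu|^2}$, and otherwise $\lambda_{\nu,j}\ge c\lambda_\nu(y)|\log\nu|^{-2k_j/3}$. At a fixed distance from the critical points, our prefactor is $\exp(-c\nu^{-1/2})$. The corresponding gain in the weighted $L^2$ estimate of \cite{He}, where $k_j=1$, is $\exp(-c\nu^{-1/6})$.
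\end{remark}

\subsection{General cross-sections and radial shears}

We now let $y$ range over a space $M$, replace $\nu\partial_{yy}$ by the generator $\mathcal A$ of a reversible diffusion on $M$, and allow $\kappa$ to depend on $y$.

\begin{assumption}\label{ass:general}
$M$ is a locally compact separable metric space with a Radon measure $\mathfrak m$, whose balls have finite positive volumes $V(y,r)$. The process $Y$ is a conservative diffusion on $M$ with a continuous symmetric transition density $p_t$. There are $C_0,d\ge1$ and $\nu>0$ such that, for all $y,z\in M$, $t>0$ and $0<r\le R$,
\begin{equation}\label{eq:gauss}
V(y,R)\le C_0\Big(\frac Rr\Big)^dV(y,r),\qquad p_t(y,z)\le\frac{C_0}{V(y,\sqrt{\nu t})}\exp\Big(-\frac{\dist(y,z)^2}{C_0\nu t}\Big).
\end{equation}
The functions $b\colon M\to\R$ and $\kappa\colon M\to[0,\infty)$ are Borel, and $\int_0^t(|b|+\kappa)(Y_s)\dee s<\infty$ holds $\P_y$-almost surely for all $t$ and $y$.
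\end{assumption}

Solutions on $\T\times M$ are given by \eqref{eq:rep}, with $\kappa=\kappa(Y_r)$ and $W$ independent of $Y$, and $\cN_p$ and $\cD$ are defined by \eqref{eq:ND}. The bounds \eqref{eq:gauss} are classical for $\mathcal A=\nu\Delta$ on $\R^d$, on a closed Riemannian manifold, and on a smooth bounded domain with Neumann conditions. In each case $C_0$ does not depend on $\nu$. Radial shears on the plane or the disk are also included. For these, $x$ is the polar angle divided by $2\pi$, $M$ is $(0,\infty)$ or $(0,1]$ with $\mathfrak m=r\dee r$, and $\kappa(r)=\nu/(2\pi r)^2$. One obtains \eqref{eq:gauss} by integrating the planar Gaussian bound in the angle. The angular velocity may be any locally bounded Borel function on $M$, with arbitrary behavior at the origin and at infinity.

\begin{theorem}\label{thm:transfer}
Let Assumption~\ref{ass:general} hold, and let $t>0$ and $\delta,\epsilon\in(0,1]$. If $\cN_2(t)\le\delta$, then
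\begin{equation}\label{eq:transfer}
\cN_p((1+\epsilon)t)\le C\delta\Big(\frac{\log(e/\delta)}\epsilon\Big)^{4+d/4}\qquad\text{for all }1\le p\le\infty,
\end{equation}
where $C$ depends only on $C_0$ and $d$. Conversely, $\cN_2(t)\le2\cN_p(t)$ for all $p$ and $t$. The same statements hold under Assumption~\ref{ass:torus}, with $d=1$ and $C$ absolute.
\end{theorem}

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:transfer}:
\begin{itemize}
\item[(a)] The dissipation times $\tau_p=\inf\{t:\cN_p(t)\le1/2\}$ satisfy $\tau_p\le C\tau_q$ for all $p,q\in[1,\infty]$, with $C=C(C_0,d)$.
\item[(b)] If $\cN_2(t)\le Ae^{-\lambda t}$ for all $t\ge0$, where $\lambda>0$, then $\cN_p(t)\le C(1+\lambda t)^{8+d/2}e^{-\lambda t}$ for all $t$ and $p$, with $C=C(A,C_0,d)$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\cN_q(t)\le1/2$, then $\cN_2(jt)\le2^{1-j}$ for every integer $j\ge1$. By \eqref{eq:transfer} with $\epsilon=1$, we get $\cN_p(2jt)\le1/2$ for some $j=j(C_0,d)$. This is (a). For (b), apply \eqref{eq:transfer} at time $t/(1+\epsilon)$ with $\epsilon=(1+\lambda t)^{-1}$ and $\delta=\min\{1,eAe^{-\lambda t}\}$.
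\end{proof}

For example, the rate $\nu^{1/2}$ proved in \cite[Theorem 1.2]{CZG}, for Morse profiles on a smooth bounded domain with no critical point on the boundary, now holds in $L^1$ and $L^\infty$. Since (b) preserves $\lambda$, it also transfers sharp constants in the rate.

\begin{remark}
The powers above are not optimized, but at this level of generality the prefactor in (b) cannot be bounded. This is a known effect for Schr\"odinger semigroups \cite{Sim81}. Take $M=\R^3$, $\mathcal A=\Delta$, $b=0$ and $4\pi^2\kappa=3-U$, where $U=3(1+|y|^2)^{-2}$. The positive function $u_0=(1+|y|^2)^{-1/2}$ solves $(\Delta+U)u_0=0$, so $\cN_2(t)\le e^{-3t}$. If $e^{3t}\cN_\infty(t)$ were bounded, $e^{t(\Delta+U)}1$ would increase to a bounded radial solution $u\ge1$ of the same equation. But every bounded radial solution is a multiple of $u_0$.
\end{remark}

\section{Reduction to individual Fourier modes}\label{sec:reduction}

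In this section either assumption may hold, and constants depend only on $C_0$ and $d$. Under Assumption~\ref{ass:torus} we take $M=\T$, for which \eqref{eq:gauss} holds with $d=1$ and $C_0$ absolute. In both settings, $\int_s^tb(Y_r)\dee r$ and $Z_{s,t}$ are limits in $\P_y$-probability, for every $y$, of the same quantities for bounded coefficients. One mollifies $b$ in the first setting and truncates $b,\kappa$ in the second.

On the $k$th Fourier mode in $x$, the semigroup $\Pt_t$ acts by
\[
S^k_t\phi(y)=\E_y[\e(kZ_{0,t})\phi(Y_t)],\qquad\text{and we set}\quad\cD_k(t,y)=\sup_{|\phi|\le1}|S_t^k\phi(y)|.
\]
By the Markov property, $\cD$ and $\cD_k$ are nonincreasing in $t$. Clearly $\cD_k\le\cD$ for $k\ne0$. The purpose of this section is to prove an approximate converse, which plays the role of an Erd\H{o}s--Tur\'an inequality in total variation.

\begin{proposition}\label{prop:reduction}
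Let $t>0$, $0<\epsilon\le1/2$, $L\ge1$ and $e^{-L}t\le t_0\le t$. Then, for every $y\in M$,
\[
\cD(t_0+t,y)\le\frac C\epsilon\big(L^3\sigma+e^{-L}\big),\qquad\text{where}\quad\sigma=\sup_{k\ne0}\E_y\cD_k\big((1-\epsilon)t,Y_{t_0}\big).
\]
\end{proposition}

\subsection{From $L^2$ to bounded test functions}

We start with a standard localization argument, of the kind used in \cite{Sim80}. Here $\|\cdot\|_2$ is the norm of $L^2(\mathfrak m)$.

\begin{lemma}\label{lem:localize}
Let $0<s\le t$, $0<\delta\le1$ and $y\in M$. Let $X$ be a random variable with $|X|\le1$ such that $|\E_y[X\phi(Y_t)]|\le\delta\|p_s(y,\cdot)\|_2\|\phi\|_2$ for all bounded $\phi\in L^2(\mathfrak m)$. Then
\[
\sup_{|\phi|\le1}|\E_y[X\phi(Y_t)]|\le C(t/s)^{d/4}\,\delta\log^{d/4}(e/\delta).
\]
\end{lemma}

\begin{proof}
Split $\phi$ into its parts inside and outside the ball of radius $R\sqrt{\nu t}$ about $y$, where $R\ge1$. Since $\|p_s(y,\cdot)\|_2^2\le C_0/V(y,\sqrt{\nu s})$, the first part contributes at most $C_0\delta(R^2t/s)^{d/4}$. Summing \eqref{eq:gauss} over dyadic annuli shows that the second contributes at most $Ce^{-R^2/(2C_0)}$. Take $R^2=2C_0\log(e/\delta)$.
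\end{proof}

\subsection{Smoothing by a change of clock}

Fix $t>0$. For $0<s<t$, let
\begin{equation}\label{eq:Theta}
\Theta_s=Z_{0,s}+\frac s{t-s}\int_s^tb(Y_r)\dee r .
\end{equation}
This is the displacement during $[0,s]$, minus the displacement that the mean velocity during $[s,t]$ would have produced. For an integer $Q\ge1$, let
\[
F_Q(x)=\sum_{|l|<Q}c_l\,\e(lx),\qquad c_l=\frac{Q-|l|}{Q^2},
\]
be the Fej\'er kernel normalized so that $F_Q(0)=\sum_lc_l=1$. Then $0\le F_Q\le1$ and $\int_\T F_Q=1/Q$. The next lemma says that high frequencies are negligible on the event that $\Theta_s$ is not close to an integer.

\begin{lemma}\label{lem:clock}
For each $0<\epsilon\le1/2$ and each integer $n\ge1$ there is a probability measure $\pi_n$ on $[(1-\epsilon)t,t)$ with the following property. For $Q\ge1$, let
\[
\cR_{n,Q}=\int\big(1-F_Q(\Theta_s)\big)^n\,\pi_n(\mathrm ds)\in[0,1].
\]
Then, for all $k\ne0$ and all bounded $\phi\in L^2(\mathfrak m)$,
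\begin{equation}\label{eq:clock}
\big\|y\mapsto\E_y[\cR_{n,Q}\,\e(kZ_{0,t})\phi(Y_t)]\big\|_2\le\Big(\frac{30nQ}{\epsilon|k|}\Big)^n\|\phi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho$ be the density of a sum of $n+2$ independent random variables, each uniform on $[-\frac\epsilon{n+2},-\frac\epsilon{2(n+2)}]$. Then $\varrho\in C^n(\R)$ is supported in $[-\epsilon,-\epsilon/2]$. Placing each derivative on a different factor of the convolution gives
\begin{equation}\label{eq:rho}
\|\varrho^{(j)}\|_{L^1}\le(4(n+2)/\epsilon)^j\le(12n/\epsilon)^j,\qquad0\le j\le n.
\end{equation}
Let $\pi_n$ be the law of $te^\xi$, where $\xi$ has density $\varrho$.

By approximation and Fatou's lemma, we may assume that $b$ and $\kappa$ are bounded. The left side of \eqref{eq:clock} is always at most $\|\phi\|_2$, so we may also assume that $nQ\le|k|/2$.

\medskip\noindent\textbf{Step 1} (holomorphy in the diffusivities): For $\Re\alpha,\Re\beta>0$ and $\gamma\in\R$, let
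\[
\cT(\alpha,\beta,\gamma)=\exp\big(\alpha\mathcal A-4\pi^2k^2\beta\kappa-2\pi ik\gamma b\big)
\]
on $L^2(\mathfrak m)$. The operator $\mathcal A$ is self-adjoint and nonpositive, and the remaining terms form a bounded dissipative multiplier. By the Trotter product formula, $\cT$ is a strong limit of contractions that are holomorphic in $(\alpha,\beta)$. Hence $\|\cT\|\le1$, and $\cT$ is holomorphic in $(\alpha,\beta)$ by Vitali's theorem.

Let $l\in\Z$ with $|l|\le|k|/2$, and put $u=1+l/k$. The Markov property at time $s$ and the Feynman--Kac formula give
\begin{equation}\label{eq:FK}
\E_y[\e(kZ_{0,t}+l\Theta_s)\phi(Y_t)]=\cT(s,su^2,su)\,\cT(t-s,t-s,t-su)\phi(y).
\end{equation}
In the variables $s=te^\xi$ and $su=te^\zeta$, the operator on the right is
\[
U(\xi,\zeta)=\cT\big(te^\xi,te^{2\zeta-\xi},te^\zeta\big)\,\cT\big(t-te^\xi,t-te^\xi,t-te^\zeta\big).
\]
The essential point is that $\xi$ does not appear in the third argument of either factor. For real $\zeta$, the map $\xi\mapsto U(\xi,\zeta)$ is therefore holomorphic, with norm at most $1$, on $\{\Re\xi<0,\ |\Im\xi|<\pi/2\}$. Cauchy's estimates yield
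\begin{equation}\label{eq:cauchy}
\|\partial_\xi^jU(\xi,\zeta)\|\le j!\,(2/\epsilon)^j\le(2n/\epsilon)^j\qquad\text{for }\xi\in[-\epsilon,-\epsilon/2],\ 0\le j\le n.
\end{equation}

\noindent\textbf{Step 2} (averaging over the splitting time): The average of the operator in \eqref{eq:FK} with respect to $\pi_n$ is $H(u)$, where for $v\in\R$ we define
\[
H(e^v)=\int\varrho(\xi)U(\xi,\xi+v)\dee\xi=\int\varrho(\zeta-v)U(\zeta-v,\zeta)\dee\zeta .
\]
Differentiate the last expression. By \eqref{eq:rho}, \eqref{eq:cauchy} and the Leibniz rule, $\|\partial_v^j[H(e^v)]\|\le(14n/\epsilon)^j$ for $j\le n$. Since $u^n\partial_u^n=\partial_v(\partial_v-1)\cdots(\partial_v-n+1)$, we conclude that
\begin{equation}\label{eq:Hn}
\|H^{(n)}(u)\|\le u^{-n}(15n/\epsilon)^n\le(30n/\epsilon)^n\qquad\text{for }u\ge1/2.
\end{equation}

\noindent\textbf{Step 3} (finite differences): We have
\[
(1-F_Q(x))^n=\sum_{|l_1|,\dots,|l_n|<Q}c_{l_1}\cdots c_{l_n}\prod_{j=1}^n(1-\e(l_jx)).
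\]
Write $\Delta_hH(u)=H(u+h)-H(u)$. By \eqref{eq:FK}, the operator in \eqref{eq:clock} is a convex combination of the operators $(-1)^n\Delta_{l_1/k}\cdots\Delta_{l_n/k}H(1)$. Each has norm at most $(Q/|k|)^n\sup_{u\ge1/2}\|H^{(n)}(u)\|$, and \eqref{eq:Hn} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}

Let $f_0$ be mean-free with $|f_0|\le1$, and write $T=t_0+t$ and $Z=Z_{0,T}$. By translation invariance in $x$, it suffices to estimate $\E_yf_0(Z,Y_T)$. Set
\[
J=\lceil3L\rceil,\qquad n=\lceil(d+10)L\rceil,\qquad N=\lceil90n/\epsilon\rceil,\qquad Q_j=2^j,\qquad N_j=2^jN .
\]
Let $P_j$ be the de la Vall\'ee Poussin operator in $x$ whose multiplier equals $1$ for $|k|\le N_j$ and $0$ for $|k|\ge2N_j$. The multiplier takes values in $[0,1]$, and $P_j$ has norm at most $3$ on bounded functions. Decompose
\[
f_0=P_0f_0+\sum_{j=0}^Jf^{(j)},\qquad f^{(j)}=(P_{j+1}-P_j)f_0\quad(j<J),\qquad f^{(J)}=(1-P_J)f_0 .
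\]
Then $|f^{(j)}|\le6$, and $f^{(j)}$ contains only frequencies $|k|>N_j$. For $j<J$ they also satisfy $|k|<4N_j$.

In this proof, $\Theta_s$ and $\cR_j=\cR_{n,Q_j}$ are computed from the part of the trajectory in $[t_0,T]$. Let $\mathcal G_s$ be the $\sigma$-algebra generated by $(Y_r,W_r)_{r\le t_0}$ and $(Y_r,W_r-W_{t_0+s})_{r\ge t_0+s}$, and write $Z'=Z_{t_0,t_0+s}$. Then $Y_T$, $Z-Z'$ and $\Theta_s-Z'$ are $\mathcal G_s$-measurable. For $(1-\epsilon)t\le s<t$ and $k\neq0$, we claim that
\begin{equation}\label{eq:cond}
|\E_y[X\e(kZ')]|\le\sigma\qquad\text{if $X$ is $\mathcal G_s$-measurable and }|X|\le1.
\end{equation}
Indeed, by the Markov property at $t_0+s$, we may replace $X$ by a function, bounded by $1$, of $Y_{t_0+s}$ and the trajectory up to $t_0$. The Markov property at $t_0$ then bounds the expectation by $\E_y\cD_k(s,Y_{t_0})\le\sigma$.

\medskip\noindent\textbf{Step 1} (low frequencies): The function $P_0f_0$ has at most $4N$ frequencies, all nonzero, with coefficients bounded by $1$. By \eqref{eq:cond}, $|\E_yP_0f_0(Z,Y_T)|\le4N\sigma$.

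\medskip\noindent\textbf{Step 2} (the part weighted by $1-\cR_j$): We have $1-\cR_j=\int\eta_j(\Theta_s)\pi_n(\mathrm ds)$, where $\eta_j=1-(1-F_{Q_j})^n$. This is a trigonometric polynomial of degree less than $nQ_j\le N_j$, and $0\le\eta_j\le nF_{Q_j}$.

Let $j<J$ and fix $s$. The product $f^{(j)}(Z,Y_T)\eta_j(\Theta_s)$ is a trigonometric polynomial in $Z'$ with $\mathcal G_s$-measurable coefficients. Its frequencies satisfy $0<|k|<5N_j$, and each coefficient is bounded by $6\|\eta_j\|_{L^1(\T)}\le6n/Q_j$. By \eqref{eq:cond},
\[
\big|\E_y[(1-\cR_j)f^{(j)}(Z,Y_T)]\big|\le10N_j\cdot\frac{6n}{Q_j}\,\sigma=60nN\sigma .
\]
For $j=J$, we use positivity and then \eqref{eq:cond} to get
\[
\big|\E_y[(1-\cR_J)f^{(J)}(Z,Y_T)]\big|\le6n\int\E_yF_{Q_J}(\Theta_s)\,\pi_n(\mathrm ds)\le6n(2^{-J}+\sigma).
\]

\noindent\textbf{Step 3} (the part weighted by $\cR_j$): Let $|k|>N_j$ and $\delta_k=(N_j/(e|k|))^n$. Lemma~\ref{lem:clock} and the Markov property at $t_0$ give
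\[
|\E_y[\cR_j\e(kZ)\phi(Y_T)]|\le\delta_k\|p_{t_0}(y,\cdot)\|_2\|\phi\|_2 .
\]
By Lemma~\ref{lem:localize}, the measure $\mu_{j,k}=\E_y[\cR_j\e(kZ);\,Y_T\in\cdot\,]$ has total variation at most $Ce^{dL/4}\delta_k^{1/2}$. This is summable in $k$, since $n\ge4$. The measure $\E_y[\cR_j;\,(Z,Y_T)\in\cdot\,]$ on $\T\times M$ is therefore the sum of its Fourier series $\sum_k\e(-kx)\dee x\,\mu_{j,k}(\mathrm dz)$ in total variation. We may integrate the bounded function $f^{(j)}$ term by term, and obtain for all $j\le J$
\[
\big|\E_y[\cR_jf^{(j)}(Z,Y_T)]\big|\le Ce^{dL/4}\sum_{|k|>N_j}\delta_k^{1/2}\le Ce^{dL/4-n/2}N_j .
\]

Adding the three steps, we find
\[
\cD(T,y)\le CJnN\sigma+6n2^{-J}+Ce^{dL/4-n/2}2^JN .
\]
Here $J,n\le CL$ and $N\le CL/\epsilon$. Moreover $2^{-J}\le e^{-2L}$ and $e^{dL/4-n/2}2^J\le2e^{-2L}$. The proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:transfer}}

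Let $\Pi$ be the projection onto mean-free functions. Then $\cN_p(t)\le\|\Pt_t\Pi\|_{L^p\to L^p}\le2\cN_p(t)$. We have $(S_t^k)^*=S_t^{-k}$ for bounded coefficients, and hence in general. So the adjoint of $\Pt_t\Pi$ is its conjugate by the reflection $x\mapsto-x$, and $\Pt_t\Pi$ has the same norm on $L^p$ and $L^{p'}$. The Riesz--Thorin theorem now gives
\begin{equation}\label{eq:interp}
\tfrac12\cN_2(t)\le\cN_p(t)\le2\cN_\infty(t)\le2\sup_y\cD(t,y).
\end{equation}

Suppose that $\cN_2(t)\le\delta$, and let $\tau=\epsilon t/3$. For $k\ne0$ we have
\[
|S^k_{\tau+t}\phi(y)|\le\|p_\tau(y,\cdot)\|_2\|S^k_t\phi\|_2\le\delta\|p_\tau(y,\cdot)\|_2\|\phi\|_2 .
\]
By Lemma~\ref{lem:localize}, $\cD_k(t+\tau,y)\le C\epsilon^{-d/4}\delta\log^{d/4}(e/\delta)$ for all $y$. Apply Proposition~\ref{prop:reduction} with $(t_0,t,\epsilon)$ replaced by $(\tau,\,t+2\tau,\,\tau/(t+2\tau))$ and with $L=\log(5/(\epsilon\delta))$. These parameters are admissible because $\epsilon/5\le\tau/(t+2\tau)\le1/5$. Since $L\le C\epsilon^{-1}\log(e/\delta)$, the result bounds $\sup_y\cD((1+\epsilon)t,y)$ by the right side of \eqref{eq:transfer}. We conclude by \eqref{eq:interp}. \qed

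\section{Proofs of the decay estimates on $\T^2$}\label{sec:torus}

In this section and the next, Assumption~\ref{ass:torus} holds and all constants are absolute. We lift $Y$ to $\R$, and $p_s$ denotes its Gaussian transition density. The following properties of the length scales are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scales}
\begin{itemize}
\item[(a)] The function $r\mapsto r^{-1/2}\Omega_a(y,r)$ is continuous and nondecreasing. The lengths in \eqref{eq:ell} are well defined, positive and finite.
\item[(b)] The functions $\ell_a$ and $\ell$ are periodic and $1$-Lipschitz, and for all $a,y,z$ and $t>0$,
\[
\rho_a(y,z)+\frac{\nu t}{\ell_a(z)^2}\ge\frac12\log\frac{\nu t}{\ell_a(y)^2}.
\]
\item[(c)] Let $\tilde b=\tilde\psi'$ be another profile satisfying Assumption~\ref{ass:torus}. If
\[
r^{1/2}\min_\beta\|\tilde\psi-\psi-\beta\|_{L^2(y-r,y+r)}\le\nu/2\qquad\text{for }r=4\ell_a(y),
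\]
then $\ell_a(y)/4\le\tilde\ell_a(y)\le4\ell_a(y)$.
\end{itemize}
\end{lemma}

\subsection{The Green function}\label{sec:green}

Assume here that $b$ is bounded. Fix $k\in\Z\setminus\{0\}$, $a\in\R$ and $\mu>0$ with $\mu\ge\kappa$, and put
\[
\omega=\sqrt{\mu/\nu},\qquad q=2\pi k(b-a)/\nu .
\]
By the Lax--Milgram theorem on half-lines, the equation $u''=(\omega^2+iq)u$ has nonzero solutions $u_\pm$ that lie in $H^1$ near $\pm\infty$. Integration by parts gives
\[
-\Re(\bar u_+u_+')(y)=\int_y^\infty\big(|u_+'|^2+\omega^2|u_+|^2\big)\ge\omega|u_+(y)|^2,
\]
and similarly for $u_-$. The integral is positive, so $u_\pm$ never vanish. In particular they are unique up to scalars. Moreover,
\[
w_\pm=\mp u_\pm'/u_\pm\qquad\text{satisfy}\qquad m_\pm:=\Re w_\pm\ge\omega .
\]
The Green function of $-\partial_{yy}+\omega^2+iq$ on $\R$ is symmetric and is given by
\begin{equation}\label{eq:green}
G^a(y,z)=\frac{u_-(y)u_+(z)}{u_-'u_+-u_-u_+'}\qquad(y\le z).
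\end{equation}

\begin{lemma}\label{lem:green}
The function $g(y)=|G^a(y,y)|$ is $1$-Lipschitz and at most $1/(2\omega)$. For all $y,z\in\R$:
\begin{itemize}
\item[(a)] $g(z)\exp\big(-\big|\int_y^zg^{-1}\big|\big)\le|G^a(y,z)|\le g(y)e^{-\omega|y-z|}$;
\item[(b)] $|G^a(y,z)|\le2\sqrt{g(y)g(z)}\exp\big(-\frac18\big|\int_y^zg^{-1}\big|\big)$;
\item[(c)] $g(y)\le10\ell_a(y)$, and if $k=1$, then also $g(y)\ge c\min\{\ell_a(y),1/\omega\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=m_-+m_+$. By \eqref{eq:green}, $1/g=|w_-+w_+|\ge m\ge2\omega$ and $g'=g(m_--m_+)$, so $|g'|\le1$. For $y\le z$,
\begin{equation}\label{eq:DH}
|G^a(y,z)|=g(y)\exp\Big(-\int_y^zm_+\Big)=g(z)\exp\Big(-\int_y^zm_-\Big).
\end{equation}
This gives (a), since $\omega\le m_\pm\le1/g$.

Taking real parts in the Riccati equations $\mp w_\pm'=\omega^2+iq-w_\pm^2$ gives
\begin{equation}\label{eq:riccati}
|w_\pm|^2\le\mp m_\pm'+2m_\pm^2 .
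\end{equation}
Consequently,
\[
\frac1{2g^2}\le|w_-|^2+|w_+|^2\le\Big(\frac{g'}g\Big)'+2m^2\le\frac{g''+2m}g .
\]
Multiply by $g$, integrate, and use $|g'|\le1$. We obtain $\int_y^zm\ge\frac14\int_y^zg^{-1}-1$ for $y\le z$. Multiplying the two expressions in \eqref{eq:DH} now gives (b).

For the upper bound in (c), let $r=\ell_a(y)$ and $I=[y-r,y+r]$. If $\kappa r^2=\nu$, then $g\le1/(2\omega)\le r$ because $\mu\ge\kappa$. Otherwise $r^2\Phi_a(y,r)=\nu$. Suppose that $g(y)>10r$. Then $0<m_-\le1/g\le1/(9r)$ on $I$, and \eqref{eq:riccati} gives $\int_I|w_-|^2\le1/r$. The imaginary part of the Riccati equation shows that, for some $\beta\in\R$,
\[
\frac{2\pi k}\nu\big(\psi(z)-az-\beta\big)=\Im w_-(z)+\int_y^z\Im(w_-^2).
\]
In $L^2(I)$, the right side has norm at most $(1+\sqrt2)r^{-1/2}$, while the left side has norm at least $2\pi r^{-1/2}$. This is a contradiction.

For the lower bound, let $r=\min\{\ell_a(y),1/\omega\}$ and $I=[y-r,y+r]$. There is a primitive $\psi_a$ of $b-a$ with $\|\psi_a\|_{L^2(I)}\le\nu r^{-1/2}$. The function $v=G^a(y,\cdot)$ satisfies $|v|\le g(y)$, and the energy identity gives $\|v'\|_{L^2}^2\le\Re v(y)\le g(y)$. Testing the equation for $v$ against $\phi(z)=(1-|z-y|/r)_+$ yields
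\[
1=\int v'\phi'+\omega^2\int v\phi-\frac{2\pi i}\nu\int\psi_a\,(v\phi)' .
\]
The right side has modulus at most $C(\sqrt{g(y)/r}+g(y)/r)$, so $g(y)\ge cr$.
\end{proof}

\subsection{Decay of a single mode}

\begin{proposition}\label{prop:mode}
For all $k\ne0$, $t>0$ and $y\in\T$, we have $\cD_k(t,y)\le Ce^{-c\cS(t,y)}$.
\end{proposition}

\begin{proof}
Write $\cS=\cS(t,y)$. In the first two steps we assume that $b$ is bounded.

\medskip\noindent\textbf{Step 1} (powers of the resolvent): Let $\mu$ be as in Section~\ref{sec:green}, and let $G_j^a$ be the kernel of the $j$th power of the operator with kernel $G^a_1=\omega^2G^a$. Lemma~\ref{lem:green}(a) gives $\|G_1^a(z,\cdot)\|_{L^1}\le1$ and $\|G_1^a(z,\cdot)\|_{L^2}\le\omega^{1/2}$. Taking the geometric mean of the upper bounds in parts (a) and (b) of that lemma, and using (c), we also get
\[
\int_\R|G_1^a(z,z')|\,e^{\rho_a(z,z')/160}\dee z'\le C\big(\omega\ell_a(z)\big)^{3/4}.
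\]
Fix an absolute $c_1\in(0,1)$ such that the right side is at most $1/2$ outside the set $\cW_a=\{z:\omega\ell_a(z)>c_1\}$. Then, for all $z\in\R$ and $j\ge1$,
\begin{equation}\label{eq:powers}
\|G_j^a(z,\cdot)\|_{L^1}\le2^{-j}+e^{-\rho_a(z,\cW_a)/160},
\end{equation}
where the distance to the empty set is infinite. Indeed, for $z\in\cW_a$ this holds because the left side is at most $1$. For $z\notin\cW_a$, it follows by induction on $j$ from $G^a_{j+1}(z,\cdot)=\int G_1^a(z,z')G_j^a(z',\cdot)\dee z'$ and the triangle inequality for $\rho_a$.

Now choose $n=\lfloor c_1^2\cS/4\rfloor$ and $\mu=2n/t$. We may assume that $n\ge3$. We may also assume that $\mu\ge\kappa$, since otherwise $\cD_k(t,y)\le e^{-4\pi^2\kappa t}\le e^{-n}$. Every $z\in\cW_a$ satisfies $\nu t/\ell_a(z)^2\le2n/c_1^2\le\cS/2$. The definition of $\cS$ therefore forces $\rho_a(y,\cW_a)\ge\cS/2$ for every $a$. By \eqref{eq:powers} and Minkowski's inequality,
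\begin{equation}\label{eq:L2small}
\sup_a\|G^a_{n-1}(y,\cdot)\|_{L^2}\le\omega^{1/2}\sup_a\|G^a_{n-2}(y,\cdot)\|_{L^1}\le C\omega^{1/2}e^{-cn}.
\end{equation}

\noindent\textbf{Step 2} (return to the time variable): Let
\[
K_s(y,z)=p_s(y,z)\,\E_y\Big[\e\Big(-k\int_0^sb(Y_r)\dee r\Big)\,\Big|\,Y_s=z\Big],\qquad\gamma_j(s)=\frac{\mu^js^{j-1}e^{-\mu s}}{(j-1)!}.
\]
Then $|K_s|\le p_s$, and by the Feynman--Kac formula
\begin{equation}\label{eq:laplace}
G_j^a(y,z)=\int_0^\infty\gamma_j(s)\,\e(kas)K_s(y,z)\dee s .
\end{equation}
For every $z$ we have $|G_n^a(y,z)|\le\|G_{n-1}^a(y,\cdot)\|_{L^2}\|G_1^a(\cdot,z)\|_{L^2}$. Square this, insert \eqref{eq:L2small}, integrate over $a\in\R$, and apply Plancherel's theorem on both sides. The result is
\[
\int_0^\infty\gamma_n(s)^2|K_s(y,z)|^2\dee s\le C\omega e^{-2cn}\int_0^\infty\gamma_1(s)^2\|p_s(\cdot,z)\|_{L^2}^2\dee s\le C\omega^2\mu e^{-2cn}.
\]
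The probability density $\gamma_n$ has mean $t/2$, so it gives $[0,t]$ mass at least $1/2$. For $s\le t$ we have $\cD_k(t,y)\le\cD_k(s,y)\le\|K_s(y,\cdot)\|_{L^1}$. Use the Gaussian tail for $|z-y|>\sqrt{n\nu t}$, and the Cauchy--Schwarz inequality in $s$ for the remaining $z$. This gives
\[
\tfrac12\cD_k(t,y)\le\int_\R\int_0^t\gamma_n(s)|K_s(y,z)|\dee s\dee z\le2e^{-n/4}+C\sqrt{n\nu t}\,\sqrt t\,\omega\sqrt\mu\,e^{-cn}.
\]
The last term equals $2Cn^{3/2}e^{-cn}$, which proves the proposition for bounded $b$.

\medskip\noindent\textbf{Step 3} (general profiles): Let $b^{(j)}$ be mollifications of $b$. Their primitives can be chosen so that $\psi^{(j)}-\psi$ is periodic and tends to $0$ in $L^2(\T)$. Since $\ell$ is bounded, Lemma~\ref{lem:scales}(c) shows that for large $j$ we have $\ell_a^{(j)}\le4\ell_a$ everywhere and for all $a$. Hence $\cS^{(j)}\ge\cS/16$. For each bounded $\phi$, the value $S^k_t\phi(y)$ is the limit of the corresponding values for $b^{(j)}$. So $\cD_k\le\liminf_j\cD_k^{(j)}$, and the estimate passes to the limit.
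\end{proof}

\subsection{Proofs of Theorem~\ref{thm:local}(a,b) and Theorem~\ref{thm:global}}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
We may assume that $\cS=\cS(t,y)\ge8$. We first claim that
\begin{equation}\label{eq:Scont}
\cS(t,y')\ge\cS/8\qquad\text{whenever}\quad|y'-y|\le e^{-\cS/4}\sqrt{\nu t}.
\end{equation}
If not, there are $a,z$ with $\rho_a(y',z)+\nu t/\ell_a(z)^2<\cS/8$. Lemma~\ref{lem:scales}(b) gives $\ell_a(y')\ge e^{-\cS/8}\sqrt{\nu t}\ge2|y-y'|$. Since $\ell_a$ is $1$-Lipschitz, $\rho_a(y,y')\le1$. Then $\cS\le1+\cS/8$, which is false.

Apply Proposition~\ref{prop:reduction} with $t$ replaced by $t/2$, and with $\epsilon=1/2$, $L=\cS$ and $t_0=e^{-\cS}t/2$. By Chebyshev's inequality, $Y_{t_0}$ lies outside the interval in \eqref{eq:Scont} with probability at most $e^{-\cS/2}$. Since $\cS(t/4,\cdot)\ge\cS(t,\cdot)/4$, Proposition~\ref{prop:mode} gives $\sigma\le Ce^{-c\cS}$. Therefore
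\[
\cD(t,y)\le\cD(t_0+t/2,y)\le C\big(\cS^3e^{-c\cS}+e^{-\cS}\big),
\]
and the factor $\cS^3$ is absorbed by decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
We estimate the variance of the displacement, as in \cite{CZD,RR}. Let $r=\ell(y)=\ell_a(y)$ and $I=[y-r,y+r]$. We may assume that $\nu t\le r^2$. Choose $\beta$ such that $\psi_a=(\psi-az-\beta)\mathbf 1_I$ satisfies $\|\psi_a\|_{L^2}^2\le\nu^2/r$. The path $Y$ stays in $I$ up to time $t$ with probability at least $1-2\nu t/r^2$. On this event, \eqref{eq:ito} shows that $\int_0^tb(Y_s)\dee s-at$ equals
\[
X=\frac1\nu\Big(\int_y^{Y_t}\psi_a(z)\dee z-\int_0^t\psi_a(Y_s)\dee Y_s\Big).
\]
By the Cauchy--Schwarz inequality and the It\^o isometry,
\[
\E_yX^2\le\frac{2\|\psi_a\|_{L^2}^2}{\nu^2}\Big(\E_y|Y_t-y|+2\nu\int_0^t\frac{\dee s}{\sqrt{4\pi\nu s}}\Big)\le\frac{C\sqrt{\nu t}}r .
\]
Since $\cos\theta\ge1-\theta^2/2$, the solution with datum $\e(x)$ satisfies
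\[
|f(t,x,y)|\ge e^{-4\pi^2\kappa t}\big(1-2\pi^2\E_yX^2-4\nu t/r^2\big).
\]
The claim follows because $\kappa t\le\nu t/r^2=t/t_\nu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The upper bound follows from Theorem~\ref{thm:local}(a), \eqref{eq:Sbounds} and \eqref{eq:interp}. The set $\{y:t_\nu(y)>T_\nu/2\}$ is open and nonempty, so Theorem~\ref{thm:local}(b) gives $\tau_\infty\ge cT_\nu$. By Corollary~\ref{cor:rate}(a), $\tau_p\ge cT_\nu$ for all $p$.
\end{proof}

\section{Proof of the optimality of the local estimate}\label{sec:optimal}

We now prove Theorem~\ref{thm:local}(c). The plan is to add a weak point mass to $b$ near a point where \eqref{eq:action} is almost attained. The resolvent depends explicitly on the size of this mass, and we show that this dependence is too strong to be produced by times $s\le t$ alone. Write $\cS=\cS(t,y)>0$.

\medskip\noindent\textbf{Step 1} (choice of the velocity): Choose $a_0,z_0$ with $\rho_{a_0}(y,z_0)+\nu t/\ell_{a_0}(z_0)^2\le2\cS$. By symmetry, assume $z_0\ge y$. Replace $z_0$ by the first point of $[y,z_0]$ at which $\ell_{a_0}$ attains its maximum over that interval. The inequality is preserved, and now $z_0<y+1$ and $\ell_{a_0}\le r_0:=\ell_{a_0}(z_0)$ on $[y,z_0]$. Let $\ell_*=\ell(z_0)$, and choose $a$ with $\ell_a(z_0)=\ell_*$. Then $r_0\le\ell_*\le1$, since $\nu T_\nu\le1$.

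Both $\Phi_a(z_0,r_0)$ and $\Phi_{a_0}(z_0,r_0)$ are at most $\nu/r_0^2$. The expression \eqref{eq:Phi} is a seminorm of $\psi-az$, and its value on the function $(a-a_0)z$ is $\sqrt{2/3}\,|a-a_0|$ on every interval. This value is thus at most $2\nu/r_0^2$, and $\Phi_a\le\Phi_{a_0}+2\nu/r_0^2$ everywhere. For $z\in[y,z_0]$, Lemma~\ref{lem:scales}(a) then gives $\Omega_a(z,\ell_{a_0}(z)/4)\le\nu/2+\nu/8$. Hence $\ell_a\ge\ell_{a_0}/4$ on $[y,z_0]$.

Use Section~\ref{sec:green} with this $a$, with $k=1$, and with $\mu=\nu/\ell_*^2$. Then $\omega=1/\ell_*\ge1$ and $\kappa t\le\mu t\le2\cS$. By Lemma~\ref{lem:green}(c), $g\ge c\ell_{a_0}$ on $[y,z_0]$, and $g\ge c\ell_*$ within distance $\ell_*/2$ of $z_0$. Lemma~\ref{lem:green}(a) therefore gives
\begin{equation}\label{eq:Glower}
|G^a(y,z)|\ge c\ell_*e^{-C\cS}\quad\text{and}\quad|G^a(z,z)|\ge c\ell_*\qquad\text{for }|z-z_0|\le\ell_*/2 .
\end{equation}

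\noindent\textbf{Step 2} (choice of the point): The Green function on $\T$ is $G_\T(y,z)=\sum_{j\in\Z}G^a(y,z+j)$, and we must avoid cancellation in this sum. By uniqueness of $u_\pm$ and constancy of the Wronskian, there is $\varpi$ with $u_\pm(\cdot\pm1)=\varpi u_\pm$. It satisfies $|\varpi|\le e^{-\omega}\le e^{-1}$. For $z\in[y,y+1]$, it follows that
\[
G_\T(y,z)=\frac{G^a(y,z)+G^a(y,z-1)}{1-\varpi},\qquad G_\T(z,z)=\frac{1+\varpi}{1-\varpi}\,G^a(z,z).
\]
On $[y,y+1]$, the function $z\mapsto\log|G^a(y,z-1)/G^a(y,z)|$ has derivative at least $2\omega=2/\ell_*$. Take a subinterval of length $\ell_*/2$ containing $z_0$. At one of its endpoints this logarithm has absolute value at least $1/2$. From now on, $z$ denotes that endpoint. By \eqref{eq:Glower},
\begin{equation}\label{eq:GT}
|G_\T(y,z)|\ge c\ell_*e^{-C\cS},\qquad|G_\T(z,z)|\ge c\ell_*,\qquad\ell(z)\le\tfrac32\ell_* .
\end{equation}

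\noindent\textbf{Step 3} (the perturbation preserves the scales): Let $\delta_z$ be the Dirac mass at $z$ on $\T$, and set
\[
b^\theta=b+\frac{\theta\nu}{2\pi\ell_*}\delta_z,\qquad0\le\theta\le\theta_0 .
\]
We claim that, for a small absolute $\theta_0\le1/4$, the scales $\ell^\theta_{a'}(y')$ and $\ell_{a'}(y')$ agree within a factor $4$ for all $a',y'$. The primitives differ by a staircase with steps $\theta\nu/(2\pi\ell_*)$ at the points of $z+\Z$. For $r\le80\ell_*\le80$, the quantity in Lemma~\ref{lem:scales}(c) is thus at most $C\theta\nu$. This proves the claim when $\ell_{a'}(y')\le20\ell_*$. In particular, $\ell^\theta_{a'}(z)\le6\ell_*$ for all $a'$.

If instead $\ell_{a'}(y')>20\ell_*$, then $h=\dist(y',z+\Z)\ge18\ell_*$ by \eqref{eq:GT} and the Lipschitz bound. The functions $\Omega_{a'}(y',\cdot)$ of the two profiles coincide on $(0,h]$. So either the two scales are equal, or both lie in $[h,h+6\ell_*]$. The claim follows.

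\medskip\noindent\textbf{Step 4} (the perturbed resolvent): Let $\Lambda_s=\frac\nu{\ell_*}\int_0^s\delta_z(Y_r)\dee r$. By Tanaka's formula, this is a multiple of the local time of $Y$ on $z+\Z$. Define
\[
\Gamma_\theta(y')=\E_{y'}\int_0^\infty e^{-\mu s}\,\e\Big(as-\int_0^sb(Y_r)\dee r\Big)e^{-i\theta\Lambda_s}\dee\Lambda_s .
\]
The occupation formula and \eqref{eq:laplace} give $\Gamma_0(y')=G_\T(y',z)/\ell_*$. The same formula without a potential shows that, for $R\ge1$,
\begin{equation}\label{eq:loctime}
\sup_{y'}\E_{y'}\int_0^\infty e^{-R^2\mu s}\dee\Lambda_s=\frac{\coth(R\omega/2)}{2R}\le\frac2R .
\end{equation}
In particular $|\Gamma_\theta|\le2$. Insert $1-e^{-i\theta\Lambda_s}=i\theta\int_0^se^{-i\theta\Lambda_r}\dee\Lambda_r$ in $\Gamma_0-\Gamma_\theta$ and use the Markov property at time $r$. This gives $\Gamma_0(y)-\Gamma_\theta(y)=i\theta\,\Gamma_\theta(y)\Gamma_0(z)$, that is,
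\[
\Gamma_\theta(y)=\frac{\Gamma_0(y)}{1+i\theta\Gamma_0(z)} .
\]
Let $\Delta^n$ denote the $n$th forward difference in $\theta$ at $\theta=0$, with step $\eta=\theta_0/n$. By \eqref{eq:GT}, there is an absolute $c_2\in(0,1)$ such that
\begin{equation}\label{eq:full}
|\Delta^n\Gamma_\theta(y)|=\frac{|\Gamma_0(y)|\,n!\,\eta^n|\Gamma_0(z)|^n}{\prod_{j=1}^n|1+ij\eta\Gamma_0(z)|}\ge ce^{-C\cS}\,n!\,(c_2\eta)^n .
\end{equation}

\noindent\textbf{Step 5} (conclusion): Write $\Gamma_\theta(y)=\Gamma_\theta^{<}+\Gamma_\theta^{>}$, where the two terms are the contributions of $s\le t$ and $s>t$. Express $\Lambda_s^n/n!$ as an iterated integral, and apply the Markov property and \eqref{eq:loctime} with $R=4/c_2$. We get
\[
|\Delta^n\Gamma^<_\theta|\le\eta^n\,\E_y\int_0^t\Lambda_s^n\dee\Lambda_s\le e^{R^2\mu t}\,n!\,\eta^n(2/R)^{n+1}\le e^{2R^2\cS}\,2^{-n}\,n!\,(c_2\eta)^n .
\]
Take $n=\lceil C(1+\cS)\rceil$ with $C$ so large that this is at most half of the right side of \eqref{eq:full}. We have $|\Delta^n\Gamma_\theta^>|\le2^n\max_{0\le j\le n}|\Gamma^>_{j\eta}|$ and $n!\,\eta^n\ge(\theta_0/e)^n$. Hence $|\Gamma^>_\theta|\ge ce^{-C\cS}$ for some $\theta\in[0,\theta_0]$. On the other hand, the Markov property at time $t$ gives
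\[
|\Gamma_\theta^>|=e^{-\mu t}\Big|\E_y\Big[\e\Big(-\int_0^tb^\theta(Y_r)\dee r\Big)\Gamma_\theta(Y_t)\Big]\Big|\le2e^{4\pi^2\kappa t}\,\cD_1^\theta(t,y),
\]
where $\cD_1^\theta$ refers to the profile $b^\theta$. Since $\kappa t\le2\cS$, we obtain $\cD_1^\theta(t,y)\ge ce^{-C\cS}$.

Finally, replace $\delta_z$ by a sufficiently narrow mollification, and call the resulting profile $\tilde b$. As in Step 3 of the proof of Proposition~\ref{prop:mode}, the length scales change by at most another factor $4$, and $\widetilde{\cD}(t,y)\ge\widetilde{\cD}_1(t,y)\ge\frac12\cD_1^\theta(t,y)$. \qed

\appendix
\section{Proofs of the statements on length scales}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
The quantities $r^{3/2}\Phi_a(y,r)$ and $r^{3/2}\Phi(y,r)$ are the distances in $L^2(y-r,y+r)$ from $\psi-az$ to the constants and from $\psi$ to the affine functions. They are continuous in $r$ and do not decrease when the interval is enlarged. If $b$ is not constant, both are positive for $r\ge1$. Hence $\Omega_a(y,r)$ and $\min_a\Omega_a(y,r)$ go continuously from $0$ to $\infty$, and are strictly increasing where positive. Each takes the value $\nu$ exactly once, at $\ell_a(y)$ and $\max_a\ell_a(y)$ respectively. This proves (a).

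Periodicity holds because $\psi(\cdot+1)-\psi$ is constant. Inclusion of intervals gives $\Omega_a(y',r-|y-y'|)\le\Omega_a(y,r)$ for $r>|y-y'|$, which yields the Lipschitz bound. Consequently $\ell_a(z)\le e^{\rho}\ell_a(y)$, where $\rho=\rho_a(y,z)$. With $R=\nu t/\ell_a(y)^2$, the left side in (b) is at least
\[
\rho+Re^{-2\rho}\ge\tfrac12\big(2\rho+e^{\log R-2\rho}\big)\ge\tfrac12\log R .
\]

For (c), the triangle inequality gives $|\tilde\Omega_a(y,r)-\Omega_a(y,r)|\le\nu/2$ for all $r\le4\ell_a(y)$. By (a), $\Omega_a(y,\ell_a(y)/4)\le\nu/2$ and $\Omega_a(y,4\ell_a(y))\ge2\nu$. So $\tilde\Omega_a(y,\cdot)$ takes the value $\nu$ between these two radii.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Here constants depend on $b$. Let $N=\max_jk_j$, so that $\sum_{l=1}^{N+1}|b^{(l)}|\ge c$ on $\T$. By Taylor's theorem and the equivalence of norms on polynomials of degree at most $N+1$, there is $r_1>0$ such that
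\[
\Phi_a(z,r)\ge c\Big(|b(z)-a|+\sum_{l=1}^{N+1}|b^{(l)}(z)|r^l\Big)\qquad\text{for all }a,z\text{ and }r\le r_1 .
\]
The Taylor remainder, of order $r^{N+2}$, has been absorbed in the sum. For small $\nu$ it follows that $\ell_a\le r_1$. Taking $r=\ell_a(z)$, we see that $\nu/\ell_a(z)^2$ is bounded below by $c|b(z)-a|$ and by each of the quantities $c\nu^{l/(l+2)}|b^{(l)}(z)|^{2/(l+2)}$, $1\le l\le N+1$. Use $l=1$ everywhere, and also $l=k_j+1$ near $y_j$. This gives
\begin{equation}\label{eq:ellsmooth}
\frac\nu{\ell_a(z)^2}\ge c\big(\lambda_\nu(z)+|b(z)-a|\big).
\end{equation}

Now fix $a$ and $z$ in \eqref{eq:action}. Let $j$ attain the minimum that defines $\lambda_\nu(z)$, and let $\delta$ be the distance on $\T$ from $y$ to $y_j$. If $z$ is within $\delta/2$ of $y$, then $\lambda_\nu(z)\ge c\lambda_\nu(y)$, and so $\nu t/\ell_a(z)^2\ge c\lambda_\nu(y)t$. Otherwise, the segment from $y$ to $z$ contains an interval of length $c\delta$ on which $|b'|\ge c\delta^{k_j}$. On at least half of this interval, $|b-a|\ge c\delta^{k_j+1}$. In this case \eqref{eq:ellsmooth} gives
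\[
\rho_a(y,z)+\frac{\nu t}{\ell_a(z)^2}\ge c\,\nu^{-1/2}\delta^{(k_j+3)/2}+c\lambda_{\nu,j}t .
\]
The corollary now follows from Theorem~\ref{thm:local}(a).
\end{proof}

\end{document}
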